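\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{A Bertini theorem for genus zero Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\im}{im}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
I show that a hyperplane section, with rational coefficients, of a finite
\'etale cover of a moduli space of pointed rational curves is birational to
another such cover. It follows that a $d$-dimensional variety dominated by a
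finite \'etale cover of any $\M_{g,n}$ is dominated, with finite degree, by
one of $M_{0,d+3}$. It follows also that a surface of any genus $g\ge2$ covers
the sphere with four branch points in such a way that every mapping class is
a lift.
\end{abstract}

\maketitle

\section{Introduction}

Call a connected finite \'etale cover of $M_{0,d+3}$ a \emph{Hurwitz variety}
of dimension $d$. The basic examples are spaces of branched covers of $\PP^1$
of degree $N$, that is, spaces of genus $0$ maps to the symmetric product
$BS_N$ of a point. Costello's reduction of higher genus Gromov--Witten
invariants to genus $0$ \cite{costello} rests on the existence of such a space
mapping to $\M_{g,n}$ with finite degree.

How much geometry can be reached from genus $0$ in this way? Belyi's theorem
\cite{belyi} says that every curve over $\overline\Q$ is birational to a
Hurwitz variety. Bogomolov and Tschinkel \cite{bt} conjectured that every
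smooth projective variety over $\overline\Q$ is dominated by a finite \'etale
cover of some $\M_{g,n}$. I have not been able to prove or disprove this
conjecture. The results below fall short of it: they give a way of making new
Hurwitz varieties from old ones, and they reduce the conjecture in each
dimension to a single moduli space.

If we put the last marked point at $\infty$, then $M_{0,n+1}$ becomes the
complement of the hyperplanes $x_i=x_j$ in the projective space
\[
 P=\PP\bigl(\C^n/\C\cdot(1,\dots,1)\bigr)\cong\PP^{n-2}.
\]
Let $B_m=M_{0,m+3}/S_m$ be the variety of $m$-element subsets of
$\PP^1\setminus\{0,1,\infty\}$.

\begin{maintheorem}\label{thm bertini}
Let $n\ge3$, let $\pi:H\to M_{0,n+1}$ be a Hurwitz variety, and let
$L\subset P$ be a hyperplane defined over $\Q$ which meets $M_{0,n+1}$. Then
each component of $\pi^{-1}(L)$ has a dense open subset which is finite
\'etale over $B_{n-3}$.
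\end{maintheorem}

Rational hyperplanes are Zariski dense among all hyperplanes. So we can lower
the dimension by general position arguments without leaving the class of
Hurwitz varieties. I give two applications.

\begin{maintheorem}\label{thm finite}
Let $Y$ be an irreducible variety of dimension $d$. Suppose that a finite
\'etale cover of some $\M_{g,n}$ admits a dominant rational map to $Y$. Then a
finite \'etale cover of $M_{0,d+3}$ admits a dominant, generically finite
rational map to $Y$.
\end{maintheorem}

Thus neither higher genus nor extra dimensions can help with the conjecture of
Bogomolov and Tschinkel. For surfaces, it is a statement about covers of the
quintic del Pezzo surface branched along its ten lines.

In the second application we cut $\M_{g,n}$ down to dimension one.

\begin{maintheorem}\label{thm four}
Let $C$ be a closed oriented surface of genus $g\ge2$ with $n\ge0$ marked
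points. There is a branched cover $f:C\to S^2$, of degree
$\frac32(2g+n+2)!$, and a set $S\subset S^2$ of four points, such that:
\begin{enumerate}
\item $S$ contains the branch values of $f$ and the images of the marked
points;
\item every element of the pure mapping class group $\Mod_{g,n}$ is
represented by a lift of a homeomorphism of $S^2$ fixing $S$ pointwise.
\end{enumerate}
Consequently $C$ has a single flat structure, with cone angles in $\pi\Z$, for
which every element of $\Mod_{g,n}$ is represented by an affine map.
\end{maintheorem}

The number four is optimal, since $\Mod_{0,3}$ is trivial.

Here is the idea behind Theorem \ref{thm bertini}. Write $L$ as
$\sum a_ix_i=0$ with $a_i\in\Z$. Then $L$ is the locus where the rational
function $\prod(z-x_i)^{a_i}$ ramifies at $z=\infty$. Along $L$ this function
has one moving critical value fewer than usual. The number of moving values is
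then equal to $\dim L$, and these values provide the new covering map.

\subsection{Relation to previous work}
The functions $\prod(z-x_i)^{a_i}$, with exponents chosen to force
ramification at infinity, are Belyi's \cite{belyi2}. He applies them to a
fixed configuration of rational points. Here the configuration moves in a
hyperplane. Diaz, Donagi and Harbater \cite{ddh} showed that every curve over
$\overline\Q$ arises from a space of covers with four branch points. The two
maps out of a space of covers, one recording the source and the other the
target, are used systematically by Koch \cite{koch}.

Braungardt \cite{braungardt} proposed a birational version of the conjecture
above, and studied it for surfaces. Theorem \ref{thm bertini} gives varieties
of every dimension for which this version holds (Example \ref{ex sums}). For
recent progress on the questions of \cite{bt} about curves, see
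\cite{bounded}.

Hilden \cite{hilden} and Berstein and Edmonds \cite{be} proved that every
mapping class is a lift through a simple cover of degree at least three. Such
a cover has at least $2g+4$ branch points. Their theorem is the starting point
for Theorem \ref{thm four}.

\subsection{Plan of the paper}
Section \ref{sec covers} recalls what we need about spaces of covers. Theorem
\ref{thm bertini} is proved in section \ref{sec hyperplane}, and Theorem
\ref{thm finite} in section \ref{sec finite}. In section \ref{sec pi1} we
follow the fundamental group through the construction. This is applied in
section \ref{sec four} to prove Theorem \ref{thm four}. Section
\ref{sec examples} contains examples.

\subsection{Future work}
The method imposes one equation at a time, and each step changes the
coordinates in which the next equation must be linear. This is the reason it
does not reach arbitrary varieties. I do not know whether Theorem
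\ref{thm bertini} holds for rational linear subspaces of higher codimension.

\subsection{Notation}
We work over $\C$. Hurwitz varieties are defined over $\overline\Q$, and a
dominant rational map between two varieties defined over $\overline\Q$ can be
specialized to one defined over $\overline\Q$. So Theorem \ref{thm finite}
holds over $\overline\Q$ as well. Fundamental groups are topological, and we
identify $\pi_1(\M_{g,n})$ with $\Mod_{g,n}$. Homeomorphisms preserve
orientation.

\section{Spaces of covers}\label{sec covers}

Let $T\in B_m$, and put $S=T\cup\{0,1,\infty\}$. A \emph{marked cover} over
$T$ consists of
\begin{itemize}
\item a connected smooth projective curve $C$;
\item a non-constant map $f:C\to\PP^1$, unramified outside $f^{-1}(S)$;
\item distinct points $p_1,\dots,p_s\in f^{-1}(S)$.
\end{itemize}
It is \emph{rigid} if the identity is the only automorphism of $C$ over
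$\PP^1$ fixing every $p_i$. This holds if $C$ is rational and $s\ge3$. It
also holds if $f$ is unramified at some $p_i$.

We use Riemann's existence theorem in the following standard form; see
\cite{fulton,acv}.

\begin{theorem}\label{thm riemann}
Fix $N$, $m$ and $s$. The isomorphism classes of rigid marked covers of degree
$N$ with $s$ marked points, over points of $B_m$, are the points of a finite
\'etale cover of $B_m$. This cover carries a universal family, which is
locally trivial as a family of topological marked branched covers.
\end{theorem}

After ordering $T$, the components of these spaces are Hurwitz varieties.

\begin{lemma}\label{lemma dominate}
Every connected finite \'etale cover of $\M_{g,n}$ receives a dominant
morphism from a Hurwitz variety.
\end{lemma}

\begin{proof}
Given an $n$-pointed curve of genus $g$, choose a non-constant function $f$ on
it, and mark one more point at which $f$ is unramified. For a suitable $T$
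this is a rigid marked cover. So $\M_{g,n}(\C)$ is the union of the images of
countably many Hurwitz varieties, and one of these, $H$ say, is dominant. Pull
the given cover back to $H$, and take a connected component.
\end{proof}

\section{Hyperplane sections}\label{sec hyperplane}

A hyperplane in $P$ defined over $\Q$ has the form
\[
 L_a=\Bigl\{\sum a_ix_i=0\Bigr\},\qquad
 a\in\Z^n\setminus\{0\},\quad \sum a_i=0 .
\]
Let $I=\{i\mid a_i\neq0\}$ and $r=\#I$. The hyperplane meets $M_{0,n+1}$
exactly when $r\ge3$, which we now assume. Then
$L_a^\circ=L_a\cap M_{0,n+1}$ is smooth and irreducible of dimension $n-3$.

For $x\in M_{0,n+1}$ define
\[
 F_x(z)=\prod_{i\in I}(z-x_i)^{a_i},\qquad
 Q_x(z)=\sum_{i\in I}a_i\prod_{l\in I\setminus\{i\}}(z-x_l).
\]
The function $F_x$ is characterized by having divisor $\sum a_i[x_i]$ and
value $1$ at $\infty$. It is therefore intrinsic to the pointed curve
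$(\PP^1,x_1,\dots,x_n,\infty)$. Its degree is $N=\frac12\sum|a_i|$. Expanding
at infinity, we have
\begin{equation}\label{eq dlog}
 \frac{F_x'(z)}{F_x(z)}=\frac{Q_x(z)}{\prod_{i\in I}(z-x_i)}
 =\sum_{k\ge1}\Bigl(\sum_i a_ix_i^k\Bigr)z^{-k-1}.
\end{equation}
So $F_x$ ramifies at $\infty$ if and only if $x\in L_a$, and in that case
$\deg Q_x\le r-3$. Note also that $Q_x(x_i)\ne0$ for $i\in I$.

For $x\in L_a^\circ$, let $T_x$ be the set formed by the critical values of
$F_x$ and its values at the marked points, with $0$, $1$ and $\infty$ removed.
Each element of $T_x$ is the value of $F_x$ at a root of $Q_x$, or at some
$x_j$ with $j\notin I$. Hence
\begin{equation}\label{eq count}
 \#T_x\le(r-3)+(n-r)=n-3 .
\end{equation}

\begin{proposition}\label{prop open}
The set $U_a=\{x\in L_a^\circ\mid \#T_x=n-3\}$ is open and dense in
$L_a^\circ$, and the map $U_a\to B_{n-3}$ sending $x$ to $T_x$ is finite
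\'etale. For $x\in U_a$, the polynomial $Q_x$ has $r-3$ distinct roots, on
which $F_x$ takes distinct values, all lying in $T_x$.
\end{proposition}

\begin{proof}
For $m\ge0$, consider the marked covers $(C,f,p_1,\dots,p_{n+1})$ of degree
$N$, over points $T\in B_m$, which satisfy:
\begin{enumerate}
\item $C$ is rational, and $f$ has divisor $\sum_{i\le n}a_i[p_i]$;
\item $f(p_{n+1})=1$, and $f$ ramifies at $p_{n+1}$;
\item every point of $T$ is a critical value of $f$, or the image of a marked
point.
\end{enumerate}
These covers are rigid. The conditions depend only on the topological type of
the marked cover. By Theorem \ref{thm riemann} they define a finite \'etale
cover $W_m\to B_m$, possibly empty or disconnected.

Remembering only the pointed curve $C$ gives a morphism $W_m\to M_{0,n+1}$.
Suppose that a point of $W_m$ maps to $x$. Conditions (1) and (2) show that
$f=F_x$ and that $x\in L_a^\circ$, and condition (3) shows that $T=T_x$.
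Conversely, each $x\in L_a^\circ$ defines such a cover, over $T_x$. By
\eqref{eq count}, we obtain a bijective morphism
\[
 \coprod_{m\le n-3}W_m\longrightarrow L_a^\circ .
\]
Now $W_m$ is smooth of pure dimension $m$, and $\dim L_a^\circ=n-3$. So
$W_{n-3}$ is not empty. An injective morphism between smooth complex varieties
of the same dimension is an open immersion, by Zariski's main theorem. Thus
$W_{n-3}$ is identified with a dense open subset of $L_a^\circ$, and this
subset is $U_a$.

The last assertion follows from equality in \eqref{eq count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm bertini}]
Write $L=L_a$. A component $Z$ of $\pi^{-1}(L)$ is finite \'etale over
$L_a^\circ$. The preimage of $U_a$ in $Z$ is open and dense. It is finite
\'etale over $U_a$, and so over $B_{n-3}$.
\end{proof}

\section{Reduction to finite degree}\label{sec finite}

\begin{proof}[Proof of Theorem \ref{thm finite}]
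By Lemma \ref{lemma dominate} there is a Hurwitz variety
$\pi:H\to M_{0,n+1}$, for some $n$, with a dominant rational map
$\phi:H\dashrightarrow Y$. It is enough to show that if $\dim H>d$, then $Y$
is dominated by a Hurwitz variety of dimension $\dim H-1$. Note that
$\dim H>d$ implies $n\ge3$.

By generic smoothness, there is a dense open subset $H^\circ\subset H$ on
which $\phi$ is a smooth morphism to the smooth locus of $Y$. Let $P^\vee$ be
the space of hyperplanes in $P$, and let
\[
 J=\{(h,L)\in H^\circ\times P^\vee\mid \pi(h)\in L\}.
\]
The variety $J$ is \'etale over the universal hyperplane. So the projection
$J\to P^\vee$ is smooth, and in particular open. Let $J^\circ\subset J$ be the
open subset defined by
\[
 d\pi(\ker d\phi_h)\not\subset T_{\pi(h)}L .
\]
It is not empty, because $\ker d\phi_h\neq0$. Its image is a non-empty Zariski
open subset of $P^\vee$, and therefore contains a rational point.

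Choose $(h,L)\in J^\circ$ with $L$ defined over $\Q$, and let $Z$ be the
component of $\pi^{-1}(L)$ through $h$. Then $T_hZ+\ker d\phi_h=T_hH$. Hence
$\phi|_Z$ is a submersion at $h$, and $Z$ dominates $Y$. By Theorem
\ref{thm bertini}, a dense open subset of $Z$ is finite \'etale over
$B_{n-3}$. Any connected component of its pull back to $M_{0,n}$ is a Hurwitz
variety of dimension $\dim H-1$ which dominates $Y$.
\end{proof}

\section{Fundamental groups}\label{sec pi1}

To repeat the construction we have to order the set $T_x$. This means passing
to a finite cover, which could shrink the image of the fundamental group. We
show that for a general hyperplane it does not.

Say that $a$ is \emph{general} if $\sum_{i\in A}a_i\ne0$ for every non-empty
proper subset $A\subset\{1,\dots,n\}$. In particular $r=n$. Every non-empty
intersection of the hyperplanes $x_i=x_j$ in $P$ contains a point at which the
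$x_i$ take exactly two values. So $a$ is general if and only if $L_a$ is
transverse to all of these intersections. When $n\ge4$ and $a$ is general, the
Zariski--Lefschetz theorem \cite{hl,gm} says that
\begin{equation}\label{eq lefschetz}
 \pi_1(L_a^\circ)\longrightarrow\pi_1(M_{0,n+1})
 \quad\text{is surjective.}
\end{equation}

Let $\widetilde U_a$ be a connected component of
$U_a\times_{B_{n-3}}M_{0,n}$. It is a Hurwitz variety of dimension $n-3$.

\begin{proposition}\label{prop pi1}
Let $n\ge4$, let $a$ be general, and let $H\to M_{0,n+1}$ be a Hurwitz
variety. Then
\[
 H'=\widetilde U_a\times_{M_{0,n+1}}H
\]
is a Hurwitz variety over $M_{0,n}$, and $\pi_1(H')\to\pi_1(H)$ is surjective.
\end{proposition}

\begin{proof}
Since $r=n$, the function $F_x$ identifies the roots of $Q_x$ with $T_x$ for
$x\in U_a$. Let $\rho:\pi_1(U_a)\to S_{n-3}$ be the monodromy of these roots,
so that $\pi_1(\widetilde U_a)=\ker\rho$. The map
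$\pi_1(U_a)\to\pi_1(L_a^\circ)$ is surjective, as $U_a$ is dense and open in a
smooth variety. Let $K$ be its kernel. I claim that
\begin{equation}\label{eq claim}
 \rho(K)=\im\rho .
\end{equation}

The projective space $L_a$ is simply connected. So $\pi_1(U_a)$ is normally
generated by small loops around the irreducible divisors contained in
$L_a\setminus U_a$. If such a divisor meets $L_a^\circ$, its loop belongs to
$K$. Every other such divisor has the form $D=L_a\cap\{x_i=x_j\}$.

Let $a'\in\Z^{n-1}$ be obtained from $a$ by replacing $a_i$ and $a_j$ with
their sum. Its $n-1\ge3$ entries are non-zero, and $D$ is identified with
$L_{a'}$. If $x\in D$ corresponds to $x'\in L_{a'}$, then the formula defining
$Q_x$ gives
\[
 Q_x(z)=(z-x_i)\,Q_{x'}(z).
\]
Apply Proposition \ref{prop open} to $a'$. For $x'\in U_{a'}$, the polynomial
$Q_{x'}$ has $n-4$ distinct roots, and it does not vanish at $x_i$. So at a
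general point of $D$, the polynomial $Q_x$ has $n-3$ distinct roots. Its
degree is at most $n-3$ everywhere on $L_a$. The roots are therefore single
valued near this point, and $\rho$ kills the loop around $D$.

It follows that $\im\rho$ is normally generated by $\rho(K)$. Since $\rho(K)$
is normal in $\im\rho$, this proves \eqref{eq claim}.

By \eqref{eq claim} we have $K\cdot\ker\rho=\pi_1(U_a)$. So
$\pi_1(\widetilde U_a)$ surjects onto $\pi_1(L_a^\circ)$, and by
\eqref{eq lefschetz} onto $\pi_1(M_{0,n+1})$. The pull back $H'$ of the
connected cover $H$ is therefore connected. Its fundamental group is the
preimage of $\pi_1(H)$ in $\pi_1(\widetilde U_a)$, and so surjects onto
$\pi_1(H)$. Finally, $H'$ is finite \'etale over $\widetilde U_a$, and hence
over $M_{0,n}$.
\end{proof}

\section{From genus $g$ to four points on the sphere}\label{sec four}

Fix $g\ge2$ and $n\ge0$. A \emph{full family of type $(b,N)$} consists of
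\begin{itemize}
\item a Hurwitz variety $H\to M_{0,b}$, so that $\PP^1\times H\to H$ has $b$
disjoint sections;
\item a family $\mathcal C\to H$ of smooth $n$-pointed curves of genus $g$,
whose monodromy $\pi_1(H)\to\Mod_{g,n}$ is surjective;
\item a finite map $f:\mathcal C\to\PP^1\times H$ over $H$, of degree $N$,
which is \'etale over the complement of the $b$ sections and takes the marked
points into these sections.
\end{itemize}

We need the following theorem.

\begin{theorem}[Hilden \cite{hilden}, Berstein--Edmonds \cite{be}]
\label{thm hilden}
Let $f:C\to S^2$ be a connected simply branched cover of degree $3$. Every
homeomorphism of $C$ is isotopic to a lift of a homeomorphism of $S^2$
preserving the set of branch values.
\end{theorem}

\begin{lemma}\label{lemma start}
There is a full family of type $(2g+4+n,\,3)$.
\end{lemma}

\begin{proof}
First let $n=0$. Take a connected simply branched cover $f:C\to\PP^1$ of
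degree $3$ with $b=2g+4$ branch values. It has genus $g$ and no automorphisms.
Let $\Lambda$ be the group of mapping classes of the sphere, permuting the
branch values, which lift to $C$. Lifting defines a homomorphism
$\ell:\Lambda\to\Mod_{g,0}$, and this is surjective by Theorem
\ref{thm hilden}.

Let $H$ be the component containing $f$ of the space of covers with ordered
branch values. Then $\pi_1(H)$ is the kernel of $\Lambda\to S_b$, and its
monodromy is the restriction of $\ell$. To see that this restriction is
surjective, it suffices to show that $\ker\ell$ surjects onto $S_b$.

Join a base point to the branch values by arcs which meet only at the base
point, and let $\tau_1,\dots,\tau_b\in S_3$ be the resulting transpositions.
Suppose $\tau_i\neq\tau_j$, and let $\Delta$ be a thin disc around the union
of the $i$-th and $j$-th arcs. Then $f^{-1}(\Delta)$ is connected with Euler
characteristic $3-2=1$, so it is a disc. The half twist in $\Delta$ acts on
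pairs of distinct transpositions in $S_3$ with order three. Its cube therefore
lifts to a homeomorphism supported in $f^{-1}(\Delta)$, and such a
homeomorphism is isotopic to the identity. This gives an element of $\ker\ell$
which maps to the transposition $(i\,j)$.

The $\tau_i$ are not all equal, as $C$ is connected. So the graph which joins
$i$ to $j$ whenever $\tau_i\neq\tau_j$ is connected, and the corresponding
transpositions generate $S_b$. This settles the case $n=0$.

Now suppose we have a full family over $H$, of type $(b,3)$, with $n$ marked
points. Let $H^+\subset\mathcal C$ be the preimage of the complement of the
$b$ sections. It is connected and finite \'etale over $M_{0,b+1}$. The pull
back of $\mathcal C$ to $H^+$ has one more marked point, which lies over the
new section. The map $H^+\to H$ is a fibre bundle, whose fibre is a dense open
subset of $C\setminus\{p_1,\dots,p_n\}$. The fundamental group of this fibre
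surjects onto $\pi_1(C\setminus\{p_1,\dots,p_n\})$, which is the kernel of
$\Mod_{g,n+1}\to\Mod_{g,n}$. So the new family is full, and the lemma follows
by induction.
\end{proof}

\begin{lemma}\label{lemma step}
If $b\ge5$ and there is a full family of type $(b,N)$, then there is one of
type $(b-1,\,(b-2)N)$.
\end{lemma}

\begin{proof}
Choose the coordinate on $\PP^1$ so that the sections are
$x_1,\dots,x_{b-1},\infty$. The vector
\[
 a=(1,\dots,1,-(b-2))\in\Z^{b-1}
\]
is general. Let $H'\to M_{0,b-1}$ be the Hurwitz variety of Proposition
\ref{prop pi1}, and pull $\mathcal C$ back to $H'$. By that proposition, the
monodromy is still surjective.

Now replace $f$ by $F_x\circ f$, which has degree $(b-2)N$. The critical
values of $F_x$, and the images under $F_x$ of the $b$ old sections, all lie
in $T_x\cup\{0,1,\infty\}$. These are exactly the $b-1$ sections defined by
$H'\to M_{0,b-1}$.
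\end{proof}

\begin{proof}[Proof of Theorem \ref{thm four}]
Start from Lemma \ref{lemma start}, and apply Lemma \ref{lemma step} for
$b=2g+n+4,\dots,5$. We obtain a full family of type $(4,N)$, with
\[
 N=3\cdot(2g+n+2)(2g+n+1)\cdots3=\tfrac32(2g+n+2)!\,.
\]
Let $f:C\to\PP^1$ be one of its fibres, and let $S$ be the set of four points.

Every element of $\Mod_{g,n}$ is the monodromy around some loop in the base
$H$. Along this loop, the motion of the four points extends to an isotopy of
the sphere, which ends at a homeomorphism fixing $S$ pointwise. The isotopy
lifts to the unramified covers of the punctured spheres, and extends over the
punctures. The lifted isotopy trivializes the family along the loop, so its
end point represents the monodromy. This proves (1) and (2).

Finally, identify $(S^2,S)$ with the quotient of $\R^2/\Z^2$ by $\pm1$,
marked at its four cone points. Every element of $\Mod_{0,4}$ is represented
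by an affine map of this flat sphere, coming from a matrix in
$\mathrm{SL}_2(\Z)$ congruent to the identity modulo $2$. Give $C$ the flat
structure pulled back by $f$. Isotopies relative to $S$ lift to $C$, and lifts
of affine maps are affine.
\end{proof}

\section{Examples}\label{sec examples}

\begin{example}
Let $n=3$. A rational hyperplane is then a rational point of $M_{0,4}$. By
\eqref{eq count} the set $T_x$ is empty, so $F_x$ is branched only over $0$,
$1$ and $\infty$. This is the familiar step in the proof of Belyi's theorem
which removes a rational branch value.
\end{example}

\begin{example}
Let $n=4$ and $a=(1,1,1,-3)$. Translate so that $x_4=0$, and let $e_k$ be the
elementary symmetric functions of $x_1,x_2,x_3$. Then $L_a$ is the line
$e_1=0$, and on this line
\[
 F_x(z)=1+e_2z^{-2}-e_3z^{-3}.
\]
The moving critical value is
\[
 t=1+\frac{4e_2^3}{27e_3^2}.
\]
As a function on $L_a$, this has degree $6$. It has double zeros at the three
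points where two of $x_1,x_2,x_3$ agree, and double poles at the three points
where one of them vanishes. It takes the value $1$ with multiplicity three at
the two points where $e_2=0$. So $U_a$ is a line with eight points removed.
Its fundamental group has index $6$ in $\Mod_{0,4}$, and surjects onto
$\Mod_{0,5}$.
\end{example}

\begin{example}\label{ex sums}
Let $d\geq2$. Let $C_0,\dots,C_d$ be any curves over $\overline\Q$, with maps
$\beta_i:C_i\to\PP^1$ branched only over $0$, $1$ and $\infty$. The preimage
of $M_{0,d+4}\subset(\PP^1)^{d+1}$ in $\prod C_i$ is a Hurwitz variety. Take
$c_0,\dots,c_d\in\Q^\times$ and $c\in\Q$. The equation
\[
 c_0\beta_0(w_0)+\dots+c_d\beta_d(w_d)=c
\]
is the pull back of a rational hyperplane, in the chart where two of the
marked points are at $0$ and $1$. By Theorem \ref{thm bertini}, every
component of this hypersurface is birational to a finite \'etale cover of
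$M_{0,d+3}/S_d$.
\end{example}

\begin{thebibliography}{99}

\bibitem{acv}
D.~Abramovich, A.~Corti and A.~Vistoli,
\emph{Twisted bundles and admissible covers},
Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem{belyi}
G.~V. Belyi,
\emph{On Galois extensions of a maximal cyclotomic field},
Math. USSR-Izv. \textbf{14} (1980), 247--256.

\bibitem{belyi2}
G.~V. Belyi,
\emph{A new proof of the three-point theorem},
Sb. Math. \textbf{193} (2002), 329--332.

\bibitem{bounded}
\emph{Belyi maps with bounded ramification and universal curves},
preprint, arXiv:2612.27302.

\bibitem{be}
I.~Berstein and A.~L. Edmonds,
\emph{On the construction of branched coverings of low-dimensional manifolds},
Trans. Amer. Math. Soc. \textbf{247} (1979), 87--124.

\bibitem{bt}
F.~Bogomolov and Y.~Tschinkel,
\emph{Unramified correspondences},
in: Algebraic number theory and algebraic geometry,
Contemp. Math. \textbf{300}, Amer. Math. Soc., 2002, 17--25.

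\bibitem{braungardt}
V.~Braungardt,
\emph{Covers of moduli surfaces},
Compos. Math. \textbf{140} (2004), 1033--1036.

\bibitem{costello}
K.~Costello,
\emph{Higher genus Gromov--Witten invariants as genus zero invariants of
symmetric products},
Ann. of Math. \textbf{164} (2006), 561--601.

\bibitem{ddh}
S.~Diaz, R.~Donagi and D.~Harbater,
\emph{Every curve is a Hurwitz space},
Duke Math. J. \textbf{59} (1989), 737--746.

\bibitem{fulton}
W.~Fulton,
\emph{Hurwitz schemes and irreducibility of moduli of algebraic curves},
Ann. of Math. \textbf{90} (1969), 542--575.

\bibitem{gm}
M.~Goresky and R.~MacPherson,
\emph{Stratified Morse theory}, Springer, 1988.

\bibitem{hl}
H.~A. Hamm and L\^e D.~T.,
\emph{Un th\'eor\`eme de Zariski du type de Lefschetz},
Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 317--355.

\bibitem{hilden}
H.~M. Hilden,
\emph{Three-fold branched coverings of $S^3$},
Amer. J. Math. \textbf{98} (1976), 989--997.

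\bibitem{koch}
S.~Koch,
\emph{Teichm\"uller theory and critically finite endomorphisms},
Adv. Math. \textbf{248} (2013), 573--617.

\end{thebibliography}

\end{document}
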